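\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\PGW}{\mathbb P_{\mathrm{GW}}}
\newcommand{\EGW}{\mathbb E_{\mathrm{GW}}}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}
\newtheorem{ex}[thrm]{Example}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}

\begin{document}

\title{Sharp phase transition for weighted random loop models\\ on regular and Galton-Watson trees}
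\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study random loops with crosses and bars on Galton-Watson trees, weighted by
$\theta^{\#\text{loops}}$ for an arbitrary $\theta>0$. If the mean offspring number $d$ is large or
infinite, long loops occur for all $\beta\ge C/d$, without any other assumption on the offspring
distribution. If moreover its second moment is small compared to $d^3$, there is a single critical
value $\beta_c$, and long loops occur if and only if $\beta>\beta_c$. We compute $\beta_c$ to second
order, where the offspring variance appears. On the $d$-regular tree it is given by a convergent
series in $1/d$.
\end{abstract}

\section{Introduction}

Random loop models translate questions about order in quantum spin systems into questions of
percolation type. Every vertex of a graph carries a circle of length $\beta$, the inverse
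temperature, and neighbouring circles are joined at random times by links. A point travelling along
the circles changes circle at each link that it meets. It keeps its direction if the link is a cross
and turns round if the link is a bar. The resulting trajectories are the loops, and one asks for which
$\beta$ they reach arbitrarily far.

The models of physical interest give each configuration the weight $\theta^{\#\text{loops}}$. For
$\theta=2$ they represent the Heisenberg ferromagnet \cite{T}, the antiferromagnet \cite{AN} and the
interpolations between them \cite{U}. For $\theta=1$ and crosses only, one obtains the random
interchange process. On $\mathbb Z^\nu$, low temperature results have been obtained by reflection
positivity \cite{U} and more recently by other methods \cite{ES,OAI}. They do not show that the
transition happens at a single point. The difficulty is that an additional link may cut a loop in two,
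so there is no evident monotonicity in $\beta$.

More is known on trees. Consider first $\theta=1$ and the tree in which every vertex has $d$ children.
Angel \cite{A} found infinite loops in a bounded range of $\beta$. Hammond \cite{H1,H2} and Hammond
and Hegde \cite{HH} proved that for large $d$ there is a unique critical point. Its second order
asymptotics are due to Bj\"ornberg and Ueltschi \cite{BU1}. Betz, Ehlert, Lees and Roth \cite{BELR}
obtained sharpness locally for $d\ge3$ and globally for $d\ge16$, together with an asymptotic
expansion to all orders. They point out that their technique does not directly apply when
$\theta\ne1$. On Galton-Watson trees, still for $\theta=1$, Klippel, Lees and M\"onch showed that the
loop threshold exceeds the link percolation threshold when the mean is finite \cite{KLM1}. For crosses
only and infinite mean, they recently proved that infinite loops exist for all sufficiently small
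$\beta>0$ \cite{KLM2}.

For $\theta\neq1$ the closest results are the following. Betz, Ehlert and Lees \cite{BEL} gave
sufficient conditions for each of the two phases on Galton-Watson trees when $\theta\ge1$. On the
regular tree these yield long loops for $\beta\in[a/d,b/d]$ and none for $\beta\le q/d$, where
$q<\theta<a<b$ are fixed and $d$ is large. Bj\"ornberg and Ueltschi \cite{BU2} located the change of
behaviour on the regular tree up to $o(d^{-2})$. Both papers leave a window of $\beta$ undecided, and
neither rules out a return to short loops at larger $\beta$.

In this paper we determine the phase for every $\beta>0$, including the critical value, for all
$\theta>0$ and all mixtures of crosses and bars. We do so on regular trees of large degree, and on
almost every Galton-Watson tree whose offspring variable $X$ has $\EE[X^2]$ small compared to
$\EE[X]^3$. To our knowledge, sharpness on Galton-Watson trees and convergence of the $1/d$-expansion
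are new even for $\theta=1$. Without any moment assumption we show that long loops occur for all
$\beta\ge C/d$, where $d=\EE[X]$ is large. The case $d=\infty$ extends the theorem of \cite{KLM2} to
all $\theta$, all $\beta$ and both types of links.

We use several earlier ideas. The bounded effect of one link on the weight is exploited in
\cite{BEL,BU2}, in the latter through the comparison theorem of \cite{GK}. The gates of Section
\ref{sec:long} are obstacles to the return of the loop, in the spirit of the useful bars of
\cite{H1,HH}. That children of low degree with two links randomise the loop at a vertex of high degree
is also the mechanism in \cite{KLM2}, where it is analysed through uniform random pairings. The
decomposition into clusters of multiply linked edges is that of \cite{BELR}. Our comparison of two
independent configurations is a form of van den Berg's disagreement argument \cite{vdB}.

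\section{Definition and main result}

Fix $\theta>0$, $u\in[0,1]$ and $\beta>0$, and put
\[
\mathbb T=\mathbb R/\beta\mathbb Z,\qquad \Theta=\max(\theta,1/\theta),\qquad
\tau=\min(\beta,1),\qquad p=\frac{\beta}{\theta+\beta}.
\]
For a finite graph $G$, let $\rho_G$ be the law of independent Poisson processes of crosses and bars
on the circles $\{e\}\times\mathbb T$, $e$ an edge of $G$, with intensities $u$ and $1-u$. We write
$N_e$ for the number of links on $e$ and call $e$ \emph{multiple} if $N_e\ge2$. Loops are formed as
described in the introduction, see also \cite{U}. A trajectory does not pass a point twice before it
closes. Each link consists of two \emph{strands}, attached to the two sides of the link at either
endpoint, and each strand is used at most once. With $L_G$ the number of loops, the model is the
probability measure
\[
\PP_G(\mathrm d\omega)\ \propto\ \theta^{L_G(\omega)}\rho_G(\mathrm d\omega).
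\]

All trees are locally finite and have a root $r$. For a vertex $x$ we write $|x|$ for its generation,
$X_x$ for its number of children, $e_x$ for the edge to its parent and $T_x$ for the subtree of $x$
and its descendants. The tree $T$ cut at generation $n$ is $T^n$. Let $E^{r\to k}$ be the event that
some loop visits both $r$ and generation $k$, and let
\[
\pi_n(T)=\PP_{T^n}[\text{the loop through $(r,0)$ visits generation $n$}].
\]
We say that $T$ has \emph{long loops} if $\inf_n\pi_n(T)>0$. We say that it has \emph{no long loops}
if
\[
\lim_{k\to\infty}\ \sup_{n\ge k}\ \PP_{T^n}[E^{r\to k}]=0 .
\]
The first property implies $\inf_{n\ge k\ge1}\PP_{T^n}[E^{r\to k}]>0$, so the two exclude each other.
Finally, set
\[
\alpha=1-\theta u(1-u)-\tfrac16\theta^2(1-u)^2 .
\]

We begin with the $d$-regular tree, in which every vertex has $d$ children.

\begin{thrm}\label{thm:reg}
For every $\theta>0$ there is a $d_0$ such that for all $d\ge d_0$ and $u\in[0,1]$ there is a
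$\beta_c\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item The $d$-regular tree has long loops for all $\beta>\beta_c$, and no long loops for all
$\beta\le\beta_c$.
\item For fixed $\theta$ and $u$ there is a function $g$, analytic near $0$, with $g(0)=1$ and
$g'(0)=\alpha$, such that $\beta_c=\frac\theta d\,g(\frac1d)$ for all sufficiently large $d$.
\end{enumerate}
\end{thrm}

Now let $T$ be a Galton-Watson tree with offspring variable $X\in\mathbb N_0$. We denote its law by
$\PGW$ and put $d=\EGW[X]\in(0,\infty]$. Constants implied by $O(\cdot)$ depend on $\theta$ only.

\begin{thrm}\label{thm:GW}
For every $\theta>0$ there are $C>1$ and $\eta_0>0$ such that the following holds for all $u\in[0,1]$
and all offspring distributions.
\begin{enumerate}
\item If $d\min(\beta,1)\ge C$, then almost every infinite $T$ has long loops. If $\Theta\beta d<1$,
then almost every $T$ has no long loops.
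\item Suppose that $d<\infty$ and $\eta:=\EGW[X^2]/d^3\le\eta_0$. Then there is a deterministic
$\beta_c=\frac\theta d(1+O(\eta))$ such that for each $\beta>\beta_c$ almost every infinite $T$ has
long loops, and for each $\beta\le\beta_c$ almost every $T$ has no long loops.
\item If in addition $\EGW[X^3]<\infty$, then
\[
\beta_c=\frac\theta d+\frac\theta{d^2}\Big(\alpha+\frac{\theta^2(u^2+(1-u)^2)}6\,
\frac{\operatorname{Var}X}{d^2}\Big)+O\Big(\frac{\EGW[X^3]}{d^6}\Big).
\]
\end{enumerate}
\end{thrm}

These statements concern almost every fixed tree. They imply the corresponding statements for the
averaged measures $\EGW[\PP_{T^n}(\cdot)]$ used in \cite{BEL}. Since $\eta\ge1/d$, the hypothesis of
part 2 forces $d$ to be large. We do not treat small $d$, and we do not know whether sharpness holds
without a second moment condition.

\begin{ex}
\begin{enumerate}
\item If $X$ is Poisson distributed with large mean $d$, then $\eta=(d+1)/d^2$. The transition is
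sharp, and $\beta_c=\theta/d+\theta\alpha/d^2+O(d^{-3})$ as on the regular tree.
\item If $X$ is geometric with large mean $d$, the same holds with $\alpha$ replaced by
$\alpha+\theta^2(u^2+(1-u)^2)/6$.
\item If $d=\infty$, then for every $\beta>0$ almost every infinite tree has long loops.
\end{enumerate}
\end{ex}

For the rescaled distributions of \cite[Corollary 4]{BEL}, a first moment is enough to locate the
transition to leading order.

\begin{cor}\label{cor:rescale}
Let $0<\EGW[X]<\infty$ and $q<\theta<a$. For all sufficiently large $\lambda\in\mathbb N$, the
following holds for the offspring variable $\lambda X$ and its mean $d$. For each $\beta\ge a/d$ almost
every infinite tree has long loops, and for each $\beta\le q/d$ almost every tree has no long loops.
\end{cor}

\section{Proofs}

Two properties of the model are used throughout. Proposition \ref{prop:rates} bounds the rate at which
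an exploration finds links, and it is the basis of Section \ref{sec:long}. Proposition
\ref{prop:factor} says that the measure factorises over edges that are not multiple. For $\beta$ of
order $1/d$ this gives a branching process whose growth rate $\Lambda$ decides the phase (Section
\ref{sec:short}). We show that $\Lambda$ increases with $\beta$ in Section \ref{sec:mono}, and we
compute it in Section \ref{sec:value}.

Adding a link $\mathfrak l$ changes the number of loops by at most one. Hence the density $F$ of
$\PP_G$ with respect to $\rho_G$ satisfies
\begin{equation}\label{eq:ratio}
\Theta^{-1}F(\omega)\le F(\omega+\mathfrak l)\le\Theta F(\omega).
\end{equation}
An \emph{exploration} scans the circles of the edges for links at unit speed, and decides where to
scan next from what it has found so far.

\begin{prop}\label{prop:rates}
Consider a law whose density $F$ satisfies the upper bound in \eqref{eq:ratio} for all links, and the
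lower bound for all links on a set $E_0$ of edges.
\begin{enumerate}
\item At any stopping time of an exploration, the conditional law of the links in the unscanned
region has a density with the same properties. So do its marginals.
\item At unscanned points of an edge $e$, links are found with conditional intensity at most
$\Theta$, and at least $\Theta^{-1}$ if $e\in E_0$.
\item Conditionally on the links on all edges other than $e$,
\[
\EE[N_e]\le\Theta\beta,\qquad \EE[N_e(N_e-1)]\le\Theta^2\beta^2,\qquad
\PP[N_e=0]\ge \ee^{-\Theta\beta}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Under $\rho_G$, the links in the unscanned region form a Poisson process $\xi$. If $\omega_0$ is the
set of links found, the conditional density of the remaining links is therefore proportional to
$F(\omega_0+\xi)$. The Poisson intensity of finding $\mathfrak l$ is multiplied by
$\EE F(\omega_0+\mathfrak l+\xi)/\EE F(\omega_0+\xi)$. As the bounds \eqref{eq:ratio} survive
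integration, this proves parts 1 and 2. By part 2, the links on $e$ are dominated by a Poisson process
of intensity $\Theta$, which gives part 3.
\end{proof}

For a subtree $U\ni r$ of $T$, let $\partial U$ be the set of vertices outside $U$ whose parent is in
$U$. We call $e_y$, $y\in\partial U$, the boundary edges of $U$.

\begin{prop}\label{prop:factor}
Let $T$ be finite, and condition $\PP_T$ on the event that no boundary edge of $U$ is multiple. Then
the configurations on $U$, on the trees $T_y$ and on the edges $e_y$, $y\in\partial U$, are
independent. Those on $U$ and $T_y$ have laws $\PP_U$ and $\PP_{T_y}$. Each $e_y$ carries a link with
probability $p$, at a uniformly distributed time.
\end{prop}

\begin{proof}
A single link on $e_y$ merges two different loops. So on this event
$L_T=L_U+\sum_{y\in\partial U}(L_{T_y}-N_{e_y})$, and the weight factorises. The relative weights of
$N_{e_y}=0$ and $N_{e_y}=1$ are $1$ and $\beta/\theta$.
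\end{proof}

\begin{cor}\label{cor:01}
For every child $y$ of the root and every $n\ge1$,
\begin{equation}\label{eq:step}
\pi_n(T)\ge p\,\ee^{-\Theta\beta X_r}\,\pi_{n-1}(T_y).
\end{equation}
If $d>1$ and $T$ has long loops with positive probability, then almost every infinite $T$ has long
loops.
\end{cor}

\begin{proof}
With probability at least $\ee^{-\Theta\beta X_r}$, no edge at $r$ is multiple. In that case the whole
circle at $r$ lies in one loop. Proposition \ref{prop:factor} and invariance under rotations of
$\mathbb T$ give \eqref{eq:step}. Thus if $T$ fails to have long loops, so does every $T_y$. The
probability $q$ of this failure therefore satisfies $q\le\EGW[q^X]$. Either $q=1$, or $q$ is at most
the extinction probability. Since finite trees fail to have long loops, the claim follows.
\end{proof}

\subsection{Occurrence of long loops}\label{sec:long}

Fix a tree $T$ and $h\ge1$, write $D=X_r$, and attach an auxiliary edge $e_r$ to the root of $T^h$.
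Call a law on the links \emph{admissible} if it satisfies the hypothesis of Proposition
\ref{prop:rates} with $E_0$ the edge set of $T^h$. A \emph{walker} starts at $(r,0)$ and follows its
loop upwards, scanning the edges at its current vertex as it goes. It \emph{escapes} when it reaches
generation $h$. It \emph{fails} when it crosses $e_r$ or returns to $(r,0)$. It stops at the first of
these events.

Let $s_h(T)$ be the infimum of the escape probability over all admissible laws, and let $s_0=1$. The
class of admissible laws is invariant under rotations and reflections of $\mathbb T$, so the starting
time and direction do not matter. Leaving $e_r$ empty shows that $\pi_h(T)\ge s_h(T)$.

A child $y$ of $r$ is \emph{discovered} when the walker first visits it. At that moment no edge of
$T_y$ has been scanned, so the conditional law of the unknown links on $T_y^{h-1}$ and $e_y$ is
admissible. Hence the walker escapes before its next visit to $r$ with conditional probability at
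least $s_{h-1}(T_y)$. These events are disjoint for different $y$, and so
\begin{equation}\label{eq:escape}
\PP[\text{escape}]\ge\sum_{|y|=1}\PP[y\text{ is discovered}]\,s_{h-1}(T_y).
\end{equation}

We keep track of the length $\ell$ that the walker has travelled on the circle of $r$, and of the
number $\cD$ of discovered children. A link on $e_y$, $|y|=1$, is \emph{found from below} if it is
found by scanning at $y$ rather than at $r$. Let $\cB$ be the number of such links. Let
$\cK\subset\mathbb T$ consist of the times at which $r$ has been visited, together with the times of
all links found at $r$ or from below. Then $\cK$ is a union of at most $1+\cB$ closed arcs, possibly
points, of total length $\ell$.

We will sometimes halt the exploration at a stopping time. Inside expectations, $\ell$, $\cD$ and
$\cB$ denote final values. No point of an edge is scanned twice, so Proposition \ref{prop:rates} gives
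\begin{equation}\label{eq:counts}
\begin{gathered}
\PP[\text{the walker crosses }e_r]\le\Theta\,\EE[\ell],\qquad \EE[\cD]\le\Theta D\,\EE[\ell],\\
\EE[\#\text{links found from below with time in }W]\le\Theta|W|\,\EE[\cD].
\end{gathered}
\end{equation}
The last bound also holds conditionally on the history at a stopping time, for links found after that
time and a set $W$ determined by that history.

A \emph{gate} at a given stage is an open arc $W$ disjoint from $\cK$, together with one of its
endpoints $z$. The gate is \emph{passed} if later, before the exploration ends, the walker reaches
$(r,z)$ by moving along $W$.

\begin{lem}\label{lem:gate}
Suppose that a gate $(W,z)$ is passed, and that in the meantime no link with time in $W$ is found from
below. Then the walker runs through all of $W$ in the direction of $z$. Whenever it leaves $W$ across a
link, it comes back across that link before moving further in $W$.
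\end{lem}

\begin{proof}
The walker does not enter $W$ at $z$, since it would then pass the points next to $z$ twice. So it can
enter $W$ only at the other endpoint, or along the second strand of a link that it has previously found
while moving in $W$. By induction, the visited part of $W$ is an arc that starts at the other endpoint
and grows towards $z$. Of the links found in $W$, only the most recent can have an unused strand, and
this strand is attached on the side facing $z$.
\end{proof}

Apply this to the initial gate $((-a,0),0)$, where $a<\beta$. Together with \eqref{eq:counts} it gives
\begin{equation}\label{eq:return}
\PP[\text{the walker returns to $(r,0)$ with }\ell<a]\le\Theta a\,\EE[\cD].
\end{equation}

Put $D_0=2^{16}\Theta^4$, and call a vertex \emph{light} if it has fewer than $D_0/\tau$ children. The
next lemma will be used when light vertices are rare, and the one after it when they are common.

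\begin{lem}\label{lem:strong}
If $r$ is not light and at least $D/8$ of its children $y$ satisfy $s_{h-1}(T_y)\ge\frac12$, then
$s_h(T)\ge\frac12$.
\end{lem}

\begin{proof}
Call these children strong. Halt the exploration when the walker has come back to $r$ from its first
visit to $\lceil D/16\rceil$ strong children. This happens with probability at most $2^{-D/16}$. Until
then, whenever the walker is at $r$, at least $D/16$ strong children are undiscovered. So the expected
number of discovered strong children is at least $D\,\EE[\ell]/(16\Theta)$. The argument for
\eqref{eq:escape} bounds this number by $2$. Therefore $\EE[\ell]\le32\Theta/D$ and
$\EE[\cD]\le32\Theta^2$.

Take $a=256\Theta/D$, which is less than $\beta$. By \eqref{eq:counts}, \eqref{eq:return} and Markov's
inequality for $\ell$, the probability of halting or failing is at most
\[
2^{-D/16}+\frac{32\Theta^2}D+\frac18+\frac{2^{13}\Theta^4}{D}\le\frac12 .\qedhere
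\]
\end{proof}

\begin{lem}\label{lem:light}
There is a $\delta=\delta(\theta)\in(0,\frac18]$ with the following property. If $D\ge1$ and at least
$D/8$ children of $r$ are light, then for all $h\ge1$ and every admissible law
\[
\PP[\text{the walker fails with }\ell<\delta\tau]\le\tfrac12 .
\]
\end{lem}

\begin{proof}
Let $c_0=\ee^{-\Theta(D_0+1)}/(4\Theta)$. Choose $R\ge1$ with
$2\ee^{-c_0R/(32\Theta)}\le\frac1{16}$, and put
\[
\zeta=\frac1{200\,\Theta R},\qquad D_1=\frac{100\,\ee^{2\Theta}}{\zeta}.
\]
The constant $\delta$ will be chosen small in terms of these. We always halt when $\ell$ reaches
$\delta\tau$. If $\tau^2D\le D_1$, then \eqref{eq:counts} and \eqref{eq:return} with $a=\delta\tau$
bound the probability in question by $\Theta\delta+\Theta^2\delta^2D_1$, which suffices. So assume
$\tau^2D>D_1$, and set
\[
a=\frac R{\tau D},\qquad N_1=\zeta\tau D,\qquad N_2=\zeta\tau^2D .
\]
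Then $N_1\ge N_2\ge100\,\ee^{2\Theta}$ and $a\le aN_2\le\tau/200$. We also halt as soon as
$\cD\ge N_1$ or $\cB\ge N_2$. Thus $\cD\le2N_1$ and $\cB\le2N_2$ throughout, and for every $b>0$
\begin{equation}\label{eq:nbhd}
\big|\{t:\operatorname{dist}(t,\cK)\le b\}\big|\le\delta\tau+6bN_2 .
\end{equation}

\emph{Step 1: probes.} We enlarge the exploration as follows. Suppose that a light child $y$ is
discovered across a link at time $s$. Before the walker moves on, scan all edges at $y$, starting from
$s$, in the direction opposite to the one that the walker is about to take. Stop at the first link or
after distance $\tau/2$. The discovery and this \emph{probe} count as one step. A link on $e_y$ found
by the probe counts as found from below. Probes do not alter the trajectory, and \eqref{eq:counts} and
Lemma \ref{lem:gate} remain valid.

The probe \emph{succeeds} if it finds a link on $e_y$ at a time $t$ whose distance from the previous
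$\cK$ exceeds $a$. By \eqref{eq:nbhd}, such times make up length at least $\tau/4$ of the probed arc,
and they have not been scanned on $e_y$. There are at most $(D_0+1)/\tau$ edges at $y$. By Proposition
\ref{prop:rates}, the probe therefore succeeds with conditional probability at least $c_0\tau$.

After a success, the second strand of the link at $s$ is attached at $y$ to an arc without links that
ends at $t$. So the walker can come back to $r$ across the link at $s$ only by first reaching $(r,t)$
from one particular side. The arc of length $a$ on that side of $t$ is a gate, and we say that the
probe \emph{creates} it.

Before halting, at least $D/8-N_1\ge D/16$ light children are undiscovered. Hence successful probes
occur with intensity at least $c_0\tau D/(16\Theta)$ per unit of length travelled at $r$.

\emph{Step 2: given the history at any stopping time, a gate $(W,z)$ of length $a$ is passed with
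probability at most $\frac14$.} We use induction on the number of undiscovered children. If the gate is
passed, then by Lemma \ref{lem:gate} one of the following occurs.
\begin{itemize}
\item[(i)] A link with time in $W$ is found from below. By \eqref{eq:counts}, this has probability at
most $2\Theta aN_1=\frac1{100}$.
\item[(ii)] The walker runs through one of the two halves of $W$ without a successful probe being
launched from that half. By Step 1, this has probability at most
$2\ee^{-c_0R/(32\Theta)}\le\frac1{16}$.
\item[(iii)] Each half launches a successful probe. The gate created by the first success in the first
half is passed before the first success in the second half, and the gate created by the latter is
passed too.
\end{itemize}
If no child is undiscovered, (iii) is impossible. Otherwise, fewer children are undiscovered at the two
stopping times at which these gates are created. Conditioning on the later and then on the earlier of
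these times, the induction hypothesis bounds the probability of (iii) by $\frac1{16}$. The three bounds
add up to less than $\frac14$.

In particular, the walker returns to $(r,0)$ before halting with probability at most $\frac14$. It
crosses $e_r$ before halting with probability at most $\Theta\delta$.

\emph{Step 3: the bounds $N_1$ and $N_2$ are rarely reached.} By \eqref{eq:counts} we have
$\EE[\cD]\le\Theta\delta\tau D$, and so $\PP[\cD\ge N_1]\le\Theta\delta/\zeta$. If $\beta\le1$, then
\eqref{eq:counts} with $W=\mathbb T$ gives $\EE[\cB]\le\Theta^2\delta\tau^2D$, and so
$\PP[\cB\ge N_2]\le\Theta^2\delta/\zeta$.

Now let $\beta>1$, so that $\tau=1$ and $N_1=N_2=\zeta D$. Probes contribute at most $\cD$ to $\cB$.
Every other link found from below takes the walker to $r$ at once. Call such a link \emph{close} if its
time is within $1/D$ of $\cK$ just before it is found, and \emph{distant} otherwise. The set $\cK$
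grows with time. So by \eqref{eq:nbhd}, on each of the at most $2N_1$ edges to discovered children, the
scanned points that could yield a close link have length at most $\delta+6\zeta$. The expected number
of close links is thus at most $2\Theta N_1(\delta+6\zeta)$.

After a distant link, with conditional probability at least
$\ee^{-\Theta(D+1)/D}\ge\ee^{-2\Theta}$, the walker either travels length $1/D$ at $r$ without meeting
a link or is halted before meeting one. This outcome can occur at most $\delta D+1$ times. The expected
number of distant links is therefore at most $\ee^{2\Theta}(\delta D+1)$. Altogether,
\[
\PP[\cB\ge N_2]\le\frac{\Theta\delta}\zeta+2\Theta(\delta+6\zeta)
+\frac{\ee^{2\Theta}\delta}{\zeta}+\frac{\ee^{2\Theta}}{N_2}\le\frac7{100}+O(\delta).
\]

If the unhalted walker fails with $\ell<\delta\tau$, then either it fails before halting, or one of
$N_1$, $N_2$ is reached. The total probability is at most $\frac14+\frac7{100}+O(\delta)$, which is at
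most $\frac12$ for small $\delta$.
\end{proof}

This leads to a recursive estimate.

\begin{lem}\label{lem:rec}
Let $\kappa=\delta\tau/(2\Theta)$. Under the hypothesis of Lemma \ref{lem:light},
\[
s_h(T)\ge\tfrac14\min\Big(1,\ \kappa\sum_{|y|=1}s_{h-1}(T_y)\Big).
\]
\end{lem}

\begin{proof}
Use the exploration without probes or halting, under any admissible law. We may assume that the escape
probability is less than $\frac14$. Then $\PP[\ell\ge\delta\tau]\ge\frac14$ by Lemma \ref{lem:light}.
Let $v_y$ be the probability that the child $y$ is discovered. As long as $y$ is undiscovered, it is
discovered with intensity at least $\Theta^{-1}$ per unit of length travelled at $r$. Hence
$v_y\ge\Theta^{-1}\delta\tau(\frac14-v_y)$, and so $v_y\ge\kappa/4$. Now apply \eqref{eq:escape}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GW}, part 1]
Let $C=1+50\Theta/\delta$ and assume $d\tau\ge C$. By Corollary \ref{cor:01}, it suffices to show that
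$\inf_hs_h(T)>0$ with positive probability.

Suppose first that $\PGW[X\ge D_0/\tau]\ge\frac12$. Call every tree $0$-good. Call $T$ $h$-good if $r$
is not light and $T_y$ is $(h-1)$-good for at least $X_r/8$ children $y$. These events decrease with
$h$, and Lemma \ref{lem:strong} gives $s_h\ge\frac12$ on $h$-good trees. By Chebyshev's inequality, a
binomial variable with parameters $D\ge D_0$ and $\frac14$ is at least $D/8$ with probability at least
$1-12/D\ge\frac12$. By induction, $T$ is $h$-good with probability at least $\frac14$ for every $h$,
which is enough.

Suppose now that $\PGW[X<D_0/\tau]>\frac12$. Let $H$ be the event that at least $X_r/8$ of the first
$\lceil X_r/2\rceil$ children of $r$ are light. Markov's inequality for the number of children that are
not light gives $\PGW[H\mid X_r]\ge\frac13$. Define $t_0=1$ and
\[
t_h(T)=\tfrac14\one_H\Big(1-\prod_y\big(1-\kappa\,t_{h-1}(T_y)\big)\Big),
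\]
where the product is over the last $\lfloor X_r/2\rfloor$ children. The functions $t_h$ decrease with
$h$, and $s_h\ge t_h$ by Lemma \ref{lem:rec}. By independence of the subtrees,
\[
\EGW[t_h]\ge\varphi\big(\EGW[t_{h-1}]\big),\qquad
\varphi(q)=\tfrac1{12}\EGW\big[1-(1-\kappa q)^{\lfloor X/2\rfloor}\big].
\]
The function $\varphi$ is increasing, with $\varphi(0)=0$ and $\varphi'(0+)\ge\kappa(d-1)/24>1$. So
there is a $q\in(0,1)$ with $\varphi(q)\ge q$. Then $\EGW[t_h]\ge q$ for all $h$, and
$\EGW[\inf_ht_h]\ge q>0$.

For the second assertion, $E^{r\to k}$ requires a path of length $k$ from $r$ with a link on each edge.
By Proposition \ref{prop:rates},
$\sup_{n\ge k}\PP_{T^n}[E^{r\to k}]\le(\Theta\beta)^k\,\#\{y:|y|=k\}$. If $\Theta\beta d<1$, the right
side has summable expectations and so tends to $0$ almost surely.
\end{proof}

\subsection{Absence of long loops and a criterion}\label{sec:short}

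From now on $d\ge C$ is finite and sufficiently large in terms of $\theta$. By part 1 of Theorem
\ref{thm:GW}, it remains to consider
\[
\beta\in I:=\Big[\frac1{2\Theta d},\frac{C_1}d\Big],\qquad C_1=\max(C,2\theta).
\]
Put $\eps=(\Theta C_1/d)^2$. We may assume $\eps d\le\frac14$ and $\Theta\beta\le1$. By Proposition
\ref{prop:rates}, conditionally on all other edges,
\begin{equation}\label{eq:edge}
\PP[N_e\ge1]\le\EE[N_e]\le\Theta\beta,\qquad \PP[N_e\ge2]\le\EE[N_e\one_{\{N_e\ge2\}}]\le\eps .
\end{equation}
Such bounds can be multiplied over distinct edges. Define
\[
S(T)=\sum_{v\ne r}(2\eps)^{|v|}.
\]
Then $\EGW[S]\le4\eps d$, so $S$ is almost surely finite.

The following construction will be used twice. Given a finite subtree $U_0\ni r$ and two independent
configurations $\omega,\omega'$, let $\cU$ consist of $U_0$ and all paths starting in $U_0$ whose edges
are each multiple in $\omega$ or in $\omega'$. The event $\{\cU=U\}$ is the intersection of two events.
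The first says that no boundary edge of $U$ is multiple in either configuration. The second depends
only on the links in $U$, and is symmetric in $\omega$ and $\omega'$.

\begin{lem}\label{lem:limit}
If $S(T)<\infty$, then for every $k$ the restriction of $\PP_{T^n}$ to $T^k$ converges in total
variation as $n\to\infty$. Under the limit $\PP_T$, all clusters of multiple edges are finite almost
surely. The limit is invariant under rotations of $\mathbb T$, and it satisfies \eqref{eq:edge} and
Proposition \ref{prop:factor} for finite $\partial U$.
\end{lem}

\begin{proof}
Let $n,n'\ge j>k$ and $U_0=T^k$, and sample $\omega$, $\omega'$ from $\PP_{T^n}$, $\PP_{T^{n'}}$. By
Proposition \ref{prop:factor}, given $\cU=U\subset T^{j-1}$, the restrictions of $\omega$ and $\omega'$
to $U$ have the same law. So the total variation distance on $T^k$ is at most
\[
\PP[\cU\text{ reaches generation }j]\le\sum_{|v|=j}(2\eps)^{j-k},
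\]
which tends to $0$ as $j\to\infty$. The same bound controls the clusters, uniformly in $n$. The other
properties pass to the limit.
\end{proof}

Let $\cC$ be the cluster of $r$ formed by the multiple edges. Let $\gamma$ be the loop through $(r,0)$
that is built from the links in $\cC$ alone. Let $Y_1$ be the set of $y\in\partial\cC$ such that $e_y$
carries a link and $\gamma$ contains the endpoint of this link. If the link is at time $t$, repeat the
construction in $T_y$ starting from $(y,t)$. This defines $Y_2,Y_3,\dots$. No vertex of $Y_k$ is an
ancestor of another.

In a finite tree, the loop through $(r,0)$ is the union of $\gamma$ and the loops through these points
$(y,t)$ in the trees $T_y$, $y\in Y_1$. In an infinite tree it follows that the loop is finite if some
$Y_k$ is empty. By Proposition \ref{prop:factor}, given $Y_k$ and all links outside the trees $T_y$,
$y\in Y_k$, the configurations on these trees are independent with laws $\PP_{T_y}$. So $(Y_k)$ is a
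branching process in the fixed environment $T$. Its mean operator acts on functions $f\ge0$ of rooted
trees by
\[
(\cM f)(T)=\sum_{y\ne r}M_T(y)f(T_y),\qquad M_T(y)=\PP_T[y\in Y_1]\le\Theta\beta\,\eps^{|y|-1},
\]
and $(\cM^kf)(T)=\sum_y\PP_T[y\in Y_k]f(T_y)$. Put $a_k=\EGW[\cM^k1]$.

The coefficient $\PP_T[y\in Y_k]$ depends on $T_y$, but only weakly. Let
$w_k(T,y)=\PP_T[y\in Y_k\mid N_{e_y}\le1]$. The event $\{y\in Y_k\}$ implies $N_{e_y}=1$ and does not
involve the links in $T_y$. Hence $w_k(T,y)$ does not depend on $T_y$, by Proposition
\ref{prop:factor}, and
\begin{equation}\label{eq:w}
(1-\eps)\,w_k(T,y)\le\PP_T[y\in Y_k]\le w_k(T,y).
\end{equation}
Moreover $w_k(T^n,y)\to w_k(T,y)$, because $\{y\in Y_k\}$ is determined by the clusters meeting
$T^{|y|}$ and their boundary edges.

\begin{lem}\label{lem:growth}
The limit $\Lambda=\Lambda(\beta)=\lim_ka_k^{1/k}$ exists. For all $k\ge0$ and measurable $f\ge0$,
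\begin{equation}\label{eq:growth}
\tfrac12\Lambda^k\,\EGW[f]\le\EGW[\cM^kf]\le2\Lambda^k\,\EGW[f].
\end{equation}
Furthermore $\Lambda=a_1+O(d^{-2})$, and
\begin{equation}\label{eq:first}
\Lambda=\frac{\beta d}\theta+O\Big(\frac1d+\EGW\Big[\frac Xd\min\Big(1,\frac X{d^2}\Big)\Big]\Big).
\end{equation}
\end{lem}

\begin{proof}
Given $y\in T$ and the part of $T$ outside $T_y$, the tree $T_y$ has law $\PGW$. Applying \eqref{eq:w}
to $f$ and to $1$ therefore gives
\[
(1-\eps)\,a_k\,\EGW[f]\le\EGW[\cM^kf]\le(1-\eps)^{-1}a_k\,\EGW[f].
\]
With $f=\cM^l1$, we see that $(1-\eps)a_k$ is supermultiplicative and $a_k/(1-\eps)$ is
submultiplicative. By Fekete's lemma $\Lambda$ exists, and $(1-\eps)a_k\le\Lambda^k\le a_k/(1-\eps)$.
This proves \eqref{eq:growth}. Since $a_1=O(1)$, it also gives $\Lambda=a_1+O(d^{-2})$.

For $|y|=1$ we have $p\,\PP_T[\cC=\{r\}]\le M_T(y)\le p$, and
$\PP_T[\cC\ne\{r\}]\le\min(1,\eps X_r)$. The vertices with $|y|\ge2$ contribute at most
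$\sum_{j\ge2}\Theta\beta\eps^{j-1}d^j=O(1/d)$ to $a_1$. This gives \eqref{eq:first}.
\end{proof}

\begin{lem}\label{lem:sub}
If $\Lambda\le1$, then almost every $T$ has no long loops.
\end{lem}

\begin{proof}
Let $\sigma(T)=\PP_T[Y_k\ne\emptyset\text{ for all }k]$. If $\Lambda<1$, then
$\EGW[\sigma]\le a_k\to0$.

Now let $\Lambda=1$. Let $Z$ be the number of $y\in Y_1$ whose line of descent in the process $(Y_k)$
is infinite. Then $\sigma=\PP_T[Z\ge1]$ and $\cM\sigma=\EE_T[Z]$, so
$f:=\cM\sigma-\sigma\ge\PP_T[Z\ge2]$. By \eqref{eq:growth},
\[
\tfrac k2\,\EGW[f]\le\sum_{j<k}\EGW[\cM^jf]=\EGW[\cM^k\sigma]-\EGW[\sigma]\le2
\]
for all $k$, so $f=0$ almost surely. If $\EGW[\sigma]$ were positive, then with positive probability
two children $y$ of the root would have $\sigma(T_y)>0$. Both lie in $Y_1$ with positive
$\PP_T$-probability, which would give $f>0$. So $\sigma=0$ almost surely in this case too.

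When $\sigma(T)=0$, rotation invariance shows that $\PP_T$-almost surely the loop through $(r,t)$ is
finite for all rational $t$. Then each of the finitely many loops through $r$ is finite, and
$\PP_T[E^{r\to j}]\to0$. The event $E^{r\to j}$ depends only on the links in $T^j$ and decreases with
$j$. By Lemma \ref{lem:limit}, for every $j$,
\[
\limsup_{k\to\infty}\sup_{n\ge k}\PP_{T^n}[E^{r\to k}]\le\PP_T[E^{r\to j}].\qedhere
\]
\end{proof}

\begin{lem}\label{lem:super}
If $\Lambda>1$, then almost every infinite $T$ has long loops.
\end{lem}

\begin{proof}
Choose $k$ with $(1-\eps)a_k>1$. Let $\cA$ be the set of vertices $y$ with $1\le|y|\le J$ whose strict
ancestors all have at most $K$ children. By \eqref{eq:w} and monotone convergence, we can choose $J$,
$K$ and then $n_0>J$ so that
\[
A:=(1-\eps)\,\EGW\Big[\sum_{y\in\cA}w^*(y)\Big]>1,\qquad w^*(y)=\inf_{n\ge n_0}w_k(T^n,y).
\]
Let $N_0$ be a deterministic bound on $|\cA|$. For a function $f$ of rooted trees with values in
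$[0,1]$, define
\[
(\Phi f)(T)=\inf_{n\ge n_0}\EE_{T^n}\Big[1-\prod_{y\in Y_k\cap\cA}(1-f(T_y))\Big].
\]
The map $\Phi$ is monotone, and concavity gives $\Phi(cf)\ge c\,\Phi f$ for $c\in[0,1]$. Since $\cA$ is
finite, $\Phi$ is continuous under pointwise convergence. By Bonferroni's inequality and \eqref{eq:w},
\[
(\Phi f)(T)\ge(1-\eps)\sum_{y\in\cA}w^*(y)f(T_y)-\sum_{y,y'}f(T_y)f(T_{y'}),
\]
where the last sum is over pairs in $\cA$ with $T_y$ and $T_{y'}$ disjoint. Neither $w^*(y)$ nor the
event $\{y\in\cA\}$ depends on $T_y$. Hence $\EGW[\Phi f]\ge Aq-N_0^2q^2$, where $q=\EGW[f]$.

Let $q_*=\min(1,(A-1)/N_0^2)$. If $\EGW[f]\ge q_*$, we may scale $f$ down to have mean $q_*$ and
conclude that $\EGW[\Phi f]\ge q_*$. The decreasing sequence $\Phi^j1$ therefore converges to a
function $f$ with $\Phi f=f$ and $\EGW[f]\ge q_*$.

We claim that $\pi_n\ge cf$ for all $n$, where $c=(p\,\ee^{-\Theta\beta K})^{n_0}$. If $f(T)>0$, then
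$f(T_y)>0$ for some $y\in\cA$. Iterating this gives an infinite ray from $r$ whose vertices have at
most $K$ children. So the claim follows from \eqref{eq:step} when $n<n_0$. For $n\ge n_0$, the
branching property and induction on $n$ give
\[
\pi_n(T)\ge\EE_{T^n}\Big[1-\prod_{y\in Y_k\cap\cA}\big(1-\pi_{n-|y|}(T_y)\big)\Big]
\ge\Phi(cf)(T)\ge cf(T).
\]
Thus $T$ has long loops with positive probability, and Corollary \ref{cor:01} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rescale}]
For the offspring variable $\lambda X$, the error term in \eqref{eq:first} tends to $0$ as
$\lambda\to\infty$, by dominated convergence. It does so uniformly in $\beta\in I$. Lemmas
\ref{lem:sub} and \ref{lem:super} thus cover $\beta\in I$, and part 1 of Theorem \ref{thm:GW} covers
all other $\beta$.
\end{proof}

\subsection{Uniqueness of the critical point}\label{sec:mono}

We now assume that $\eta$ is small. Recall that $1/d\le\eta$. By \eqref{eq:first},
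\begin{equation}\label{eq:first2}
\widetilde\Lambda(\beta):=\frac{\Lambda(\beta)}{\beta d}=\frac1\theta+O(\eta),\qquad\beta\in I .
\end{equation}
We will show that $\widetilde\Lambda$ varies too slowly to offset the factor $\beta d$. Write
$\widetilde M=M/(\beta d)$ and $\widetilde\cM=\cM/(\beta d)$, and indicate the value of $\beta$ by a
superscript. For a vertex $y$ with $|y|=j\ge1$, let $[r,y]$ be the path from $r$ to $y$, and put
\[
H_y=\sum_{v\notin[r,y]\cup T_y}(2\eps)^{\operatorname{dist}(v,[r,y])},\qquad
\cE_T(y)=\eps^{j-1}\Big(j-1+\frac jd+H_y+S(T_y)\Big).
\]

\begin{lem}\label{lem:kernel}
For $\beta,\beta'\in I$ and $S(T)<\infty$,
\[
\big|\widetilde M^{\beta'}_T(y)-\widetilde M^{\beta}_T(y)\big|\le O(1)\,|\beta'-\beta|\,\cE_T(y).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:limit} it suffices to treat finite $T$. Rescale the circles to have length one. The
event $A=\{y\in Y_1\}$ is unchanged, and $\PP_T$ has density proportional to $\beta^N\theta^{L_T}$ with
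respect to a fixed measure, where $N$ is the total number of links. So, for two independent samples
$\omega$ and $\omega'$,
\[
\beta\,\partial_\beta M_T(y)=\operatorname{Cov}(\one_A,N)
=\EE\big[\one_A(\omega)\,(N(\omega)-N(\omega'))\big].
\]
Build $\cU$ from $U_0=[r,y]$. Given $\cU=U$, the event $A$ is determined by the links of $\omega$ in
$U$. By Proposition \ref{prop:factor}, the links outside $U$ are independent of these and have the same
law in both samples. Their contributions therefore cancel. Since $N_{e_y}(\omega)=1$ on $A$, we obtain
\[
\big|\beta\,\partial_\beta M_T(y)-M_T(y)\big|\le
\EE\Big[\one_A(\omega)\Big(\sum_{e\in\cU,\,e\ne e_y}N_e(\omega)+\sum_{e\in\cU}N_e(\omega')\Big)\Big].
\]

On $A$, the edge $e_y$ has a link in $\omega$ and the other $j-1$ edges of $[r,y]$ are multiple in
$\omega$. By \eqref{eq:edge}, the edges of $[r,y]$ contribute at most
$\Theta\beta\eps^{j-1}(j-1+j\Theta\beta)$ to the right side.

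Let $v$ be at distance $i\ge1$ from $[r,y]$. The edge $e_v$ lies in $\cU$ only if each of the $i$ edges
from $[r,y]$ to $v$ is multiple in one of the samples. Conditionally on all other edges, each of them
has this property with probability at most $2\eps$. The conditional expectation of
$N_{e_v}(\omega)+N_{e_v}(\omega')$ on the event that $e_v$ has the property is at most
$2(\eps+\Theta\beta\eps)\le4\eps$. So $e_v$ contributes at most $2\Theta\beta\eps^{j-1}(2\eps)^i$.

Summing over $v$ gives $|\beta\,\partial_\beta M_T(y)-M_T(y)|\le O(\beta)\,\cE_T(y)$. Dividing by
$\beta^2d$ gives $|\partial_\beta\widetilde M_T(y)|\le O(1)\,\cE_T(y)$, which we integrate.
\end{proof}

\begin{lem}\label{lem:lip}
For $\beta,\beta'\in I$ we have
$|\widetilde\Lambda(\beta')-\widetilde\Lambda(\beta)|\le O(\eta d)\,|\beta'-\beta|$.
\end{lem}

\begin{proof}
Write $(\cE f)(T)=\sum_y\cE_T(y)f(T_y)$. The quantity $H_y$ does not depend on $T_y$. Summing over the
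$j$ vertices at which a path can branch off $[r,y]$ gives
\[
\EGW\Big[\sum_{|y|=j}H_y\Big]=j\,d^{j-1}\,\EGW[X(X-1)]\;2\eps\,(1+\EGW[S])=O(j\eta d^j).
\]
Since $\eps d=O(1/d)$, summation over $j$ yields, for $f\ge0$,
\begin{equation}\label{eq:Ef}
\EGW[\cE f]\le O(d)\big(\eta\,\EGW[f]+\EGW[Sf]\big).
\end{equation}
For every $y\ne r$ we have $S(T)\le4\eps+H_y+2\eps S(T_y)$ and
$\widetilde M_T(y)\le\Theta\eps^{|y|-1}/d$. In the same way, this gives
\[
\EGW[S\,\widetilde\cM f]\le O(\eta)\,\EGW[f]+O(\eps)\,\EGW[Sf].
\]
Put $b_l=\widetilde\Lambda^{-l}\,\EGW[S\,\widetilde\cM^l1]$. By \eqref{eq:growth} and
\eqref{eq:first2}, we have $b_{l+1}\le O(\eta)+O(\eps)b_l$. Also $b_0=O(1/d)$. Thus $b_l=O(\eta)$
uniformly in $l$, and \eqref{eq:Ef} gives
\begin{equation}\label{eq:EM}
\EGW[\cE\widetilde\cM^l1]\le O(\eta d)\,\widetilde\Lambda^l .
\end{equation}

By symmetry, assume that $x':=\widetilde\Lambda(\beta')>x:=\widetilde\Lambda(\beta)$. Apply the
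identity
\[
(\widetilde\cM^{\beta'})^k-(\widetilde\cM^{\beta})^k=\sum_{i=0}^{k-1}(\widetilde\cM^{\beta'})^i\,
(\widetilde\cM^{\beta'}-\widetilde\cM^{\beta})\,(\widetilde\cM^{\beta})^{k-1-i}
\]
to the function $1$ and take expectations. Lemma \ref{lem:kernel}, \eqref{eq:growth} and \eqref{eq:EM}
give
\[
\tfrac12(x')^k-2x^k\le O(\eta d)\,|\beta'-\beta|\sum_{i=0}^{k-1}(x')^ix^{k-1-i}
\le O(\eta d)\,|\beta'-\beta|\,\frac{(x')^k}{x'-x}.
\]
Divide by $(x')^k$ and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GW}, part 2]
For $\beta<\beta'$ in $I$, Lemma \ref{lem:lip} and \eqref{eq:first2} give
\[
\Lambda(\beta')-\Lambda(\beta)=(\beta'-\beta)\,d\,\widetilde\Lambda(\beta')
+\beta d\big(\widetilde\Lambda(\beta')-\widetilde\Lambda(\beta)\big)
=(\beta'-\beta)\,d\,\Big(\frac1\theta+O(\eta)\Big).
\]
So if $\eta_0$ is small, $\Lambda$ is continuous and strictly increasing on $I$. It is at most
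$\frac12+O(\eta)$ at the left endpoint and at least $2-O(\eta)$ at the right endpoint. Let $\beta_c$ be
the unique solution of $\Lambda(\beta_c)=1$. By \eqref{eq:first2},
$\beta_c=\frac\theta d(1+O(\eta))$. Lemmas \ref{lem:sub} and \ref{lem:super} give the assertion for
$\beta\in I$, and part 1 gives it for all other $\beta$.
\end{proof}

\subsection{The value of the critical parameter}\label{sec:value}

For $x\in\cC$, let $f_x$ be the fraction of the circle at $x$ that belongs to $\gamma$. If $x$ is the
parent of $y$, Proposition \ref{prop:factor} gives
\begin{equation}\label{eq:Mf}
M_T(y)=p\,\EE_T\big[f_x\one_{\{x\in\cC,\ y\notin\cC\}}\big].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:GW}, part 3]
Let $\eta_3=\EGW[X^3]/d^5$. By the Cauchy-Schwarz inequality, $d^{-2}\le\eta/d\le\eta^2\le\eta_3$.

Consider a graph with a single edge $\{r,x\}$. The configurations with two links are listed below, as
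in \cite{BU2}. The probabilities are correct up to $O(\beta^3)$, and three or more links have
probability $O(\beta^3)$. For the last two columns, note that two uniform points cut the circle into
two arcs, and the arc containing $0$ has mean fraction $2/3$.
\[
\begin{array}{l|c|c|c|c}
 &\text{loops}&\text{probability}&\text{mean of }f_r&\text{mean of }f_x\\\hline
\text{two crosses}&2&\beta^2u^2/2&2/3&1/3\\
\text{two bars}&2&\beta^2(1-u)^2/2&2/3&2/3\\
\text{one of each}&1&\beta^2u(1-u)/\theta&1&1
\end{array}
\]
In $T$, the probability that $\cC$ is the edge $\{r,x\}$ with a given type of configuration is the
single-edge probability multiplied by the probability that no boundary edge is multiple. The latter is
$1-O(\eps X_r+\eps X_x)$. Put
\[
A=\frac{u^2}6+\frac{(1-u)^2}3+\frac{u(1-u)}\theta,\qquad B=\frac{u^2+(1-u)^2}6 .
\]
The cluster $\cC$ has two or more edges with probability at most $\eps^2(X_r^2+\sum_{|x|=1}X_x)$. So
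for a child $y$ of $r$, \eqref{eq:Mf} gives
\[
\frac{M_T(y)}p=1-\beta^2BX_r+O\Big(\eps+\frac{\eps X_r}d+\eps^2X_r^2+\eps^2\sum_{|x|=1}X_x\Big).
\]
For a given child $x$, the cluster contains $x$ and has two or more edges with probability at most
$\eps^2(X_r+X_x)$. So for a child $y$ of $x$,
\[
\frac{M_T(y)}p=\beta^2A+O\Big(\frac\eps d+\eps^2X_r+\eps^2X_x\Big).
\]
Later generations contribute $O(d^{-2})$ to $a_1$. Summing over $y$, taking expectations and using
$\Lambda=a_1+O(d^{-2})$, we get
\[
\Lambda=p\,\big(d-\beta^2B\,\EGW[X^2]+\beta^2Ad^2\big)+O(\eta_3).
\]
Now set $\beta=\beta_c$. Use $p=\frac\beta\theta(1-\frac\beta\theta)+O(d^{-3})$, and substitute
$\beta_c=\frac\theta d(1+O(\eta))$ in the correction terms. This gives
\[
1=\frac{\beta_cd}\theta-\frac1d+\frac{\theta^2}d\Big(A-B-B\,\frac{\operatorname{Var}X}{d^2}\Big)
+O(\eta_3).
\]
Since $1-\theta^2(A-B)=\alpha$, this is the stated formula.
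\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
For $X=d$ we have $\eta=1/d$, so part 1 follows from Theorem \ref{thm:GW}.

For part 2, let $U\ni r$ be a finite subtree with $j$ edges. Let $\nu_U$ be the measure
$\ee^{\beta j}\rho_U$, restricted to configurations in which all edges are multiple. In a finite tree
$T\supset U$, let $Z_x$ be the $\rho_{T_x}$-expectation of $\theta^{L_{T_x}}$, multiplied by
$\ee^\beta$ for each edge of $T_x$. As in Proposition \ref{prop:factor},
\[
\PP_T[\cC=U,\ \omega|_U\in\mathrm d\omega]
=\frac{\theta^{L_U(\omega)}\nu_U(\mathrm d\omega)}{Z_r}\prod_{y\in\partial U}(1+\beta/\theta)Z_y .
\]
In particular, the probability $z_x$ under $\PP_{T_x}$ that no edge at $x$ is multiple equals
$\theta Z_x^{-1}\prod_y(1+\beta/\theta)Z_y$, the product being over the children of $x$. In
$\prod_{x\in U}z_x$, the factors $Z_x$ with $x\in U\setminus\{r\}$ cancel. Passing to the infinite
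$d$-regular tree, where all $z_x$ have a common value $z\ge1-\eps d$, we find
\begin{equation}\label{eq:cluster}
\PP_T[\cC=U,\ \omega|_U\in\mathrm d\omega]
=z^{j+1}(1+\beta/\theta)^{-j}\,\theta^{L_U(\omega)-j-1}\,\nu_U(\mathrm d\omega).
\end{equation}
Let $F_1$ be the total mass of the right side, summed over $U$. Let $F_2$ be the corresponding integral
of $p\sum_{x\in U}(d-k_x)f_x$, where $k_x$ is the number of children of $x$ in $U$. Then $F_1=1$. Also
$F_2=a_1=\Lambda$, by \eqref{eq:Mf} and since $a_k=a_1^k$ on the regular tree.

Substitute $d=1/w$ and $\beta=\theta bw$, and regard $F_1$ and $F_2$ as functions of independent
complex variables $w,b,z$, with $|w|$ small and $|b|,|z|\le2$. Group the trees $U$ by their shape as
plane trees. There are at most $4^j$ shapes with $j$ edges, and each occurs
\[
\prod_{x}\binom d{k_x}=w^{-j}\prod_x\frac1{k_x!}\prod_{i<k_x}(1-iw)
\]
times. For $|w|\le1$ this has modulus at most $|w|^{-j}$.

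Next, $|L_U-j-1|$ is at most the number of links. So the $\nu_U$-integrals of $\theta^{L_U-j-1}$ and of
$f_x\theta^{L_U-j-1}$ are power series in $\beta$, dominated coefficientwise by
$(\ee^{\Theta\beta}-1-\Theta\beta)^j$. They are thus divisible by $w^{2j}$ and bounded by
$O(|w|^2)^j$. Finally, $p(d-k_x)=b(1-k_xw)/(1+bw)$.

It follows that the contribution of each shape is analytic, also at $w=0$, and is bounded by
$O((j+1)^2)\,O(|w|)^j$. Hence $F_1$ and $F_2$ are analytic for small $|w|$. At $w=0$ only the shape
with $j=0$ remains, and $F_1=z$, $F_2=bz$. By the analytic implicit function theorem, the equations
$F_1=F_2=1$ have a unique solution $(b,z)$ near $(1,1)$ for small $w$, and $b=g(w)$ is analytic.

At $\beta=\beta_c$, the actual values of $b$ and $z$ solve these equations and are $1+O(1/d)$.
Therefore $\beta_c=\frac\theta d\,g(\frac1d)$ for large $d$. Part 3 of Theorem \ref{thm:GW} identifies
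$g(0)=1$ and $g'(0)=\alpha$.
\end{proof}

\end{document}
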